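\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dom}{Dom}
\newcommand{\tg}{{\mathsf{t}}}
\newcommand{\s}{{\mathsf{s}}}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}

\title[A short proof of the leaf space theorem]
{A short proof of the leaf space theorem for multiplicative foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Jotz, the leaves of a complete multiplicative foliation on a
Lie groupoid form a quotient groupoid exactly when they meet the source fibers
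in cosets. We give a short proof, in which the product of two leaves is the
value of a locally constant map on the second leaf.

As an application, we drop completeness and characterize the multiplicative
foliations whose quotient map is a fibration of groupoids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider first a Lie group $G$ and an involutive subbundle $S\subseteq TG$
that is a subgroup of $TG$. Its leaves are the cosets of a normal subgroup
\cite{Ortiz08}, but one can multiply them without knowing this. If $A$ and $B$
are leaves, then $A\times B$ is connected and the multiplication
$A\times B\to G$ is tangent to $S$, so its image lies in a single leaf.

\medskip

For a Lie groupoid $G\rr P$, the set $A\times_PB$ of composable pairs takes the
place of $A\times B$. It can be empty or disconnected, and the leaves need not
form a groupoid. The main result of Jotz's paper \cite[Theorem 3.14]{Jotz12}
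says when they do. Let $S\subseteq TG$ be a complete, multiplicative,
involutive subbundle, and write $[g]$ for the leaf through $g\in G$. Then the
leaf space $G/S$ is a quotient groupoid of $G$ if and only if
\begin{equation}\label{coset}
\bigl([p]\cap\s\inv(p)\bigr)\,g=[g]\cap\s\inv(\s(g))
\qquad\text{for all }g\in G,\text{ where }p=\tg(g).
\end{equation}

We prove this statement, with the same hypotheses, as Theorem \ref{main}. The
idea is to use the connectedness of $B$ in place of that of $A\times_PB$.
Completeness makes $\s$ a surjective submersion from $A$ onto a leaf in $P$. If
this leaf contains $\tg(B)$, then every $h\in B$ is composable with some
$g\in A$, and by \eqref{coset} the leaf $[gh]$ depends only on $h$. Locally,
$g$ can be chosen as a smooth function of $h$. Hence $[gh]$ is locally constant
on $B$, and therefore constant.

\medskip

The theorem is quoted in \cite{JoOr11,Alvarez20}, and the only earlier proof we
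know is the original one. That proof splits $S$ along the units and computes
the ranks of its intersections with the source and target fibers. It then lifts
sections of $S\cap TP$, spans $S$ by $\s$- and by $\tg$-descending vector
fields, and describes the leaves as the Stefan--Sussmann accessible sets of
these families \cite[Lemma 3.5 and Corollaries 3.6--3.9]{Jotz12}. Our proof
needs none of these steps. Beyond the existence of flows, it uses only the
Frobenius theorem and the inverse function theorem. It also replaces an appeal
to symmetry in \cite{Jotz12} that leaves a case untreated (Remark
\ref{middle}).

Some ingredients are taken over from earlier work. The formula for the product,
the use of \eqref{coset} within one source fiber, the necessity of
\eqref{coset} and the lifting of flows come from \cite{Jotz12}. Parametrizing a
leaf by a composition of flows is classical \cite{Sussmann73}. For foliations
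on which $T\s$ is fiberwise injective, \'Alvarez uses such compositions as we
do in Lemma \ref{onto}, and he multiplies leafwise paths pointwise to construct
a double groupoid \cite[Lemma 4.3 and Proposition 3.4]{Alvarez20}. Quotients by
relations that are already known to respect the multiplication are treated in
\cite[\S2.4]{Mackenzie05}.

\medskip

Examples \ref{moebius} and \ref{strip} show the separate roles of \eqref{coset}
and of completeness. As an application of the proof, we determine for arbitrary
multiplicative foliations when $G\to G/S$ is a fibration of groupoids (Theorem
\ref{fibration}).

\subsubsection*{\textbf{Notations and conventions}}
Manifolds, subbundles and sections are smooth. A local section $X$ has open
domain $\dom(X)$. The fiber at $m$ of a subbundle $E\subseteq TM$ is $E(m)$. If
$E$ is involutive, $M/E$ is its set of leaves. A leaf always carries its own
topology and smooth structure as a connected immersed submanifold. Results of
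\cite{Jotz12} and \cite{Alvarez20} are numbered as in the arXiv versions.

\section{Tangent groupoids and leaves}

We refer to \cite{Mackenzie05} for Lie groupoids. The source, target,
inversion, unit map and multiplication of $G\rr P$ are denoted by $\s$, $\tg$,
$\mathsf i$, $\epsilon$ and $\mathsf m$, and $P$ is identified with the
embedded submanifold $\epsilon(P)$. The product $gh$ is defined on the manifold
$G\times_PG$ of pairs with $\s(g)=\tg(h)$.

\subsubsection*{\textbf{The tangent groupoid}}
The differentials of the structure maps make $TG$ a groupoid over $TP$. We
write $v\star w=T\mathsf m(v,w)$ for its product, which is defined when
$T\s(v)=T\tg(w)$.

\subsubsection*{\textbf{Maps tangent to a foliation}}
We use the following standard consequence of the Frobenius theorem.

\begin{lemma}\label{tangent}
Let $E\subseteq TM$ be an involutive subbundle, $N$ a connected manifold and
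$f:N\to M$ a smooth map with $Tf(TN)\subseteq E$. Then $f$ takes its values in
one leaf of $E$, and is smooth as a map to that leaf.
\end{lemma}

\begin{proof}
In a foliation chart, the transverse coordinates of $f$ have zero differential.
So $f$ maps a neighborhood of each point smoothly into one plaque. The
preimages of the leaves are thus disjoint open sets covering $N$, and only one
of them is nonempty.
\end{proof}

\section{Multiplicative foliations}

\begin{definition}[\cite{Jotz12}]
Let $G\rr P$ be a Lie groupoid. A subbundle $S\subseteq TG$ is
\emph{multiplicative} if it is a subgroupoid of $TG\rr TP$. With
$F:=S\cap TP$, this means that
\begin{equation}\label{inclusions}
T\s(S)\subseteq F,\qquad T\tg(S)\subseteq F,\qquad
T\mathsf i(S)\subseteq S,\qquad T\epsilon(F)\subseteq S,
\end{equation}
and that $v\star w\in S$ for all composable $v,w\in S$.

A \emph{complete pair} $(X,\bar X)$ consists of a local section $\bar X$ of $F$
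and a section $X$ of $S$ with domain $\s\inv(\dom(\bar X))$, such that
$T\s\circ X=\bar X\circ\s$ and both vector fields are complete. The subbundle
$S$ is \emph{complete} if the fields $\bar X$ of the complete pairs span $F$ at
every point.
\end{definition}

The definition in \cite{Jotz12} also asks for such pairs with $\tg$ in place of
$\s$. This is equivalent by inversion, and we will not use it.

\subsection{Examples}
Neither completeness nor \eqref{coset} suffices by itself for the leaves to
form a groupoid. The proof of the theorem does not depend on these examples.

\begin{example}\label{moebius}
Let $G$ be the M\"obius line bundle $\R^2/\bigl((x,v)\sim(x+1,-v)\bigr)$ over
$P=\R/\Z$, with fiberwise addition. The span $S$ of $\partial_x$ is
multiplicative, involutive and complete. If $g$ is not on the zero section, the
left side of \eqref{coset} is $\{g\}$ and the right side is $\{g,-g\}$.
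Addition does not descend, since $[g]=[-g]$ but $[g+g]\neq[-g+g]$.
\end{example}

\begin{example}\label{strip}
An open set $P\subseteq\R^2$ is the base of the Lie groupoid
\[
G_P=\{(x,y,z)\in\R^3\mid (x,y),(x,z)\in P\},
\]
with target $(x,y)$, source $(x,z)$ and product $(x,y,z)(x,z,w)=(x,y,w)$. Take
the strip $P=\{|x-y|<1\}$ and let $S$ be spanned by $\partial_x$. The leaves
are the segments $A_{y,z}$ on which $y$ and $z$ are constant, with $|y-z|<2$.
Both sides of \eqref{coset} equal $\{g\}$. However, $A_{0,1}$ and $A_{1,2}$
have no product, because there is no leaf $A_{0,2}$.
\end{example}

\subsection{Properties of the leaves}
From now on, $S\subseteq TG$ is a multiplicative involutive subbundle.

By \eqref{inclusions}, $T\s$ is an idempotent endomorphism of the vector bundle
$S|_P$, with image $F$. Its rank equals its trace and is therefore constant on
each component of $P$. So $F$ is a subbundle over each component. It is
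involutive: two sections of $F$ extend locally to sections of $S$, whose
bracket lies in $S$ and restricts on $P$ to the bracket of the given sections.

Let $\pr:G\to G/S$ and $\pr_\circ:P\to P/F$ be the projections to the leaf
spaces. (The space $P/F$ is called $P/S$ in \cite{Jotz12}.) The symbol $[g]$
always denotes a leaf of $S$, even if $g$ is a unit.

\begin{lemma}\label{descend}
Each of the maps $\s$, $\tg$, $\mathsf i$, $\epsilon$ sends every leaf smoothly
into a leaf. Hence they induce maps
\[
[\s],[\tg]:G/S\to P/F,\qquad [\mathsf i]:G/S\to G/S,\qquad
[\epsilon]:P/F\to G/S.
\]
\end{lemma}

\begin{proof}
By \eqref{inclusions}, Lemma \ref{tangent} applies to their restrictions to the
leaves.
\end{proof}

The next lemma is the only place where completeness is used.

\begin{lemma}\label{onto}
Suppose that $S$ is complete. Let $A$ be a leaf of $S$ and $L=[\s](A)$. Then
$\s:A\to L$ is a surjective submersion.
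\end{lemma}

\begin{proof}
Fix $p\in L$ and complete pairs $(X_j,\bar X_j)$, $1\le j\le k$, such that the
$\bar X_j(p)$ form a basis of $T_pL=F(p)$. At any $g\in A$ with $\s(g)=p$, the
vectors $X_j(g)\in T_gA$ project to this basis. So $\s:A\to L$ is a submersion.

Let $\phi^j$ and $\bar\phi^j$ be the flows of $X_j$ and $\bar X_j$. For
$q\in\dom(\bar X_j)$ and $\tau\in\R$, the map $\phi^j_\tau$ is a bijection from
$\s\inv(q)$ to $\s\inv(\bar\phi^j_\tau(q))$ that keeps each arrow in its leaf.
Thus $q\in\s(A)$ if and only if $\bar\phi^j_\tau(q)\in\s(A)$. By the inverse
function theorem in $L$, the points
\[
\bar\phi^1_{\tau_1}\circ\dots\circ\bar\phi^k_{\tau_k}(p),
\qquad(\tau_1,\dots,\tau_k)\text{ near }0,
\]
fill a neighborhood of $p$ in $L$. This neighborhood is therefore contained in
$\s(A)$ or disjoint from it. So the nonempty set $\s(A)$ is open and closed in
the connected manifold $L$, and $\s(A)=L$.
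\end{proof}

\subsection{The groupoid of leaves}

\begin{theorem}[{\cite[Theorem 3.14]{Jotz12}}]\label{main}
For a complete, multiplicative, involutive subbundle $S\subseteq TG$ on a Lie
groupoid $G\rr P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G/S$ has a groupoid structure over $P/F$ for which
$(\pr,\pr_\circ)$ is a morphism.
\item[(b)] Condition \eqref{coset} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Both sides of \eqref{coset} are subsets of $\s\inv(\s(g))$. Comparing their
elements, we see that \eqref{coset} says
\begin{equation}\label{division}
[g']=[g]\iff[g'g\inv]=[\tg(g)]\qquad\text{whenever }\s(g')=\s(g).
\end{equation}
Under (a), the right side reads $[g']\star[g]\inv=[g]\star[g]\inv$, and
\eqref{division} follows by cancellation.

\medskip

Now assume (b). The right side of \eqref{division} is unchanged when $(g,g')$
is replaced by $(gh,g'h)$. Hence
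\begin{equation}\label{right}
[g']=[g]\ \text{ and }\ \s(g')=\s(g)=\tg(h)
\quad\Longrightarrow\quad[g'h]=[gh].
\end{equation}
Let $A$ and $B$ be leaves with $[\s](A)=[\tg](B)=:L$. Define
\[
\mu:B\to G/S,\qquad \mu(h)=[gh]\quad\text{for any }g\in A\text{ with }
\s(g)=\tg(h).
\]
Such a $g$ exists by Lemma \ref{onto}, and its choice does not matter by
\eqref{right}.

We claim that $\mu$ is locally constant. Given $h_0\in B$, the surjective
submersion $\s:A\to L$ has a smooth section $\sigma:U\to A$ on an open
neighborhood $U\subseteq L$ of $\tg(h_0)$. As $\tg:B\to L$ is smooth, $h_0$ has
a connected open neighborhood $V\subseteq B$ with $\tg(V)\subseteq U$. Consider
the smooth map
\[
f:V\to G,\qquad f(h)=\sigma(\tg(h))\,h.
\]
For $w\in TV$, the vector $Tf(w)=T(\sigma\circ\tg)(w)\star w$ is the product of
a vector tangent to $A$ and a vector tangent to $B$, so it lies in $S$. By
Lemma \ref{tangent}, $\mu|_V=\pr\circ f$ is constant, as claimed.

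Since $B$ is connected, $\mu$ is constant. Define $A\star B$ to be its value.
Then
\begin{equation}\label{product}
[g]\star[h]=[gh]\qquad\text{for all }(g,h)\in G\times_PG.
\end{equation}

It remains to check the axioms for this product and the maps of Lemma
\ref{descend}. By Lemma \ref{onto}, every composable string of leaves has
composable representatives, chosen from right to left. So \eqref{product} shows
that $A\star B$ has source $[\s](B)$ and target $[\tg](A)$. If $g,h,l$ are
composable representatives of $A,B,C$, then both $(A\star B)\star C$ and
$A\star(B\star C)$ equal $[ghl]$. Finally, $[\s]\circ[\epsilon]$ and
$[\tg]\circ[\epsilon]$ are the identity, and \eqref{product} gives
\[
[\tg(g)]\star[g]=[g]=[g]\star[\s(g)],\quad
[g]\star[g\inv]=[\tg(g)],\quad [g\inv]\star[g]=[\s(g)].
\]
Thus $G/S\rr P/F$ is a groupoid, and $(\pr,\pr_\circ)$ is a morphism by
\eqref{product}.
\end{proof}

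\begin{remark}\label{middle}
The proof in \cite{Jotz12} establishes \eqref{right} and then invokes symmetry
for the independence of $h$. Symmetry covers the changes of $h$ that fix
$\tg(h)$. The case in which the middle point $\s(g)=\tg(h)$ moves does not
follow formally. To see this, take the bundle of groups $\{a,b\}\times\Z/5\Z$
over two points, and identify $a$ with $b$ and $(a,n)$ with $(b,n^3)$. This
relation respects $\s$, $\tg$, $\mathsf i$ and $\epsilon$. Each class meets
each fiber exactly once, so the analogues of \eqref{coset} and of $\s(A)=L$
hold. Yet $(a,1)$ and $(b,1)$ are identified, while their squares $(a,2)$ and
$(b,2)$ are not. For a foliation, the local constancy of $\mu$ rules this out.
\end{remark}

\section{An application}

A morphism of groupoids is a \emph{fibration} if it maps each source fiber onto
the corresponding source fiber \cite{Brown70}. For $(\pr,\pr_\circ)$, this
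amounts to
\begin{equation}\label{lifting}
\s\text{ maps every leaf of }S\text{ onto a leaf of }F.
\end{equation}
This condition already appears in \cite{Jotz12}, and Proposition 3.18 there
relies on the sufficiency of \eqref{coset} and \eqref{lifting} for foliations
that may be incomplete. The construction of $\mu$ involves no flows, so it
proves this sufficiency as well.

\begin{theorem}\label{fibration}
Let $S\subseteq TG$ be a multiplicative involutive subbundle, not necessarily
complete. Then $G/S$ has a groupoid structure over $P/F$ for which
$(\pr,\pr_\circ)$ is a fibration if and only if \eqref{coset} and
\eqref{lifting} hold.
\end{theorem}

\begin{proof}
Condition \eqref{lifting} is necessary by definition, and \eqref{coset} is
necessary by cancellation, as before. For the converse, the proof of Theorem
\ref{main} applies once the conclusion of Lemma \ref{onto} is known.
Surjectivity is \eqref{lifting}, so we only have to show that
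\begin{equation}\label{submersion}
T\s(S(g))=F(\s(g))\qquad\text{for all }g\in G.
\end{equation}
Here we count dimensions as in \cite[Corollary 3.6]{Jotz12}. Put
$K(g)=S(g)\cap\ker T_g\s$. The right translation $v\mapsto v\star0_g$ is a
linear isomorphism $K(\tg(g))\to K(g)$, with inverse
$w\mapsto w\star0_{g\inv}$. As $S$ has constant rank,
\[
\dim F(\tg(g))=\dim T\s\bigl(S(\tg(g))\bigr)=\dim T\s(S(g))\le\dim F(\s(g)).
\]
The same inequality for $g\inv$ forces equality, which gives
\eqref{submersion}.
\end{proof}

We also recover the smooth version of the theorem, stated in
\cite[Remark 3.15]{Jotz12}.

\begin{corollary}
Assume \eqref{coset} and \eqref{lifting}. If $G/S$ and $P/F$ are Hausdorff
manifolds for which $\pr$ and $\pr_\circ$ are submersions, then $G/S\rr P/F$ is
a Lie groupoid.
\end{corollary}

\begin{proof}
The maps of Lemma \ref{descend} are smooth because the projections are
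surjective submersions. From $[\s]\circ\pr=\pr_\circ\circ\,\s$ we see that
$[\s]$ is a surjective submersion, and likewise for $[\tg]$. By
\eqref{product}, the multiplication is smooth provided that
\[
\pr\times\pr:G\times_PG\to(G/S)\times_{P/F}(G/S)
\]
is a surjective submersion. It is surjective by \eqref{lifting}. Given
$(g,h)\in G\times_PG$, lift a composable pair of tangent vectors at $([g],[h])$
to $v\in T_gG$ and $w\in T_hG$. Then $T\s(v)-T\tg(w)\in F(\s(g))$, so by
\eqref{submersion} this difference is $T\s(u)$ for some $u\in S(g)$. The pair
$(v-u,w)$ is a lift tangent to $G\times_PG$.
\end{proof}

\begin{example}
Conditions \eqref{coset} and \eqref{lifting} do not imply completeness. Take
the groupoid $G_P$ of Example \ref{strip} with $P=\R^2\setminus\{0\}$, and let
$S=TG_P$. Both $G_P$ and $P$ are connected, so both conditions hold. If $S$
were complete, the flows in the proof of Lemma \ref{onto} would make nearby
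source fibers diffeomorphic. But $\s\inv(0,1)\cong\R\setminus\{0\}$, whereas
$\s\inv(x,1)\cong\R$ for $x\neq0$.
\end{example}

\end{document}
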